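# Dispersion on the line at critical decay: point interactions and measure potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H=-d^2/dx^2+\mu$, where $\mu$ is a finite real measure with $|\mu|(\{|x|\ge R\})=O(1/R)$. We prove that the $L^1\to L^\infty$ dispersive estimate for the continuous part of $H$ is equivalent to the corresponding estimate for the heat flow. No sign, regularity or spectral assumption is needed. We also give a criterion in terms of zero-energy solutions. In particular, the dispersive estimate holds for every nonnegative measure in this class and for every signed measure with finite first moment. Counterexamples show that neither decay condition can be relaxed by any unbounded factor.

## 1. Introduction

Let $\mu$ be a finite real Borel measure on $\mathbb R$. Let $H$ be the self-adjoint operator with form $\int|f'|^2dx+\int|f|^2d\mu$ on $H^1(\mathbb R)$. Then $P=1_{(0,\infty)}(H)$ is the projection onto the absolutely continuous subspace. We study the estimate

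$$\|e^{-itH}P\|_{1\to\infty}\le C|t|^{-1/2},\qquad t\neq0. \tag{D}$$

### Previous results

*Point interactions.* Kovařík and Sacchetti [KS] treated $\mu=\alpha(\delta_a+\delta_{-a})$ with $a\alpha\ne-1$. They found a series for the propagator, proved (D), and applied it to the nonlinear equation. Duchêne, Marzuola and Weinstein [DMW] studied finitely many interactions through wave operators. Banica and Ignat [BI] proved (D) for finitely many interactions under a nondegeneracy condition at zero energy.

For infinite arrays $\sum_{j\in\mathbb Z}\alpha_j\delta_j$, Duboscq, Durand-Simonnet and Le Coz [DDL] proved (D) in 2026. They assume either $\sum j^2|\alpha_j|<\infty$, or $\sum|j|^{1+\varepsilon}|\alpha_j|<\infty$ and no zero-energy resonance.

*Functions.* For $\mu=V\,dx$, Goldberg and Schlag [GS] proved (D) when $(1+|x|)V\in L^1$ and zero is not a resonance. Egorova, Kopylova, Marchenko and Teschl [EKMT] removed the resonance assumption. Theirs is the best general result known to me.

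*Infinite first moment.* The results I know here require a specific form at infinity. Exact inverse-square asymptotics are assumed in [SSS] on the line and in [KTT] on the half-line. Hoshiya and Taira [HT] treat smooth negative elliptic symbols of order between $-2$ and $0$, a class disjoint from ours.

### New results

Our decay assumption is the scale-invariant condition

$$M:=\sup_{R>0}R\,|\mu|(\{|x|\ge R\})<\infty .$$

It holds if $\mu$ has finite first moment. It also holds for every measurable $V$ with $|V|\le C(1+x^2)^{-1}$, for arrays with $\alpha_j=O(j^{-2})$, and for $\sum_{n\ge0}2^{-n}\delta_{2^n}$.

Let $\Psi(x,k)$ be the row vector of the two scattering solutions at energy $k^2$, defined in Section 2. Set

$$D=\sup_{t\ne0}|t|^{1/2}\|e^{-itH}P\|_{1\to\infty},\qquad A=\sup_{t>0}t^{1/2}\|e^{-tH}P\|_{1\to\infty},$$

$$S=\sup_{\lambda>0}\lambda^{-1/2}\|1_{(0,\lambda]}(H)\|_{1\to\infty},\qquad B=\sup_{x\in\mathbb R,\ k>0}|\Psi(x,k)|.$$

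**Theorem 1.** Let $M<\infty$. If one of $D,A,S,B$ is finite, then all four are bounded in terms of that one and $M$.

For the next result, consider this condition on all solutions of $-u''+u\mu=0$:

$$\sup_{|x|\le R}|u(x)|\le K\sup_{R\le|x|\le2R}|u(x)|\qquad\text{for all }R>0. \tag{Z}$$

**Theorem 2.** Let $M<\infty$. If (Z) holds, then (D) holds with $D\le C(M,K)$. Conversely, if (D) holds, zero is not an eigenvalue, and $H$ has finitely many negative eigenvalues, then (Z) holds for some $K$.

**Corollary 3.** Let $M<\infty$. Then (D) holds in each of the following cases.

- **(a)** $\mu\ge0$. Here $P=I$ and $D\le C(M)$.
- **(b)** $M_1:=\int|x|\,d|\mu|<\infty$. Here $D\le C(M_1)$.
- **(c)** The negative part $\mu_-$ satisfies $\limsup_{R\to\infty}R\,\mu_-(\{\pm x\ge R\})<1/4$ for both signs, and no nonzero zero-energy solution has $u'\in L^2(\mathbb R)$.
- **(d)** Near each of $\pm\infty$, $\mu=-q\,dx$ with $q\ge0$ of class $C^1$ and nonincreasing in $|x|$.

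Case (b) contains the estimates (D) on the line from [KS], [BI], [DDL], [GS] and [EKMT]. It removes all their resonance conditions, and its constant is uniform as $\mu$ passes through a resonance. Cases (a), (c) and (d) allow an infinite first moment, and (d) allows infinitely many bound states.

**Theorem 4 (sharpness).** Let $\omega:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. In each class below there is an example with $P=I$ for which (D) fails.

1. Finite positive arrays $\mu=\sum\alpha_j\delta_j$ with $R\,\mu(\{|x|\ge R\})\le\omega(R)$ for all $R>0$.
2. Smooth integrable potentials with $0\le x^2V(x)\le\omega(|x|)$.
3. Smooth potentials with $V=o(x^{-2})$ and $\int|x|\,|V(x)|\,\omega(|x|)^{-1}dx<\infty$.

In the first two examples, $A<\infty$.

Thus the decay assumptions in Theorem 1 and Corollary 3(a),(b) are optimal. Section 8 extends the propagator series of [KS] to all $a,\alpha$ and records nonlinear consequences.

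The main step is in Section 3. We never expand the resolvent at zero energy. Instead, a monotonicity property in the imaginary part of the energy turns the averaged bound $S<\infty$ into a pole-free strip for an auxiliary boundary problem, uniformly over all scales.

## 2. Preliminaries

Solutions of $-u''+u\mu=zu$ are continuous distributional solutions. Their derivatives have locally bounded variation, with jump $\mu(\{x\})u(x)$ at $x$. They form a two-dimensional space, and the Wronskian $W(u,v)=uv'-u'v$ is constant. The domain of $H$ is $\{f\in H^1:-f''+f\mu\in L^2\}$, and its negative spectrum is discrete. See [ET] for the Sturm–Liouville theory with measure coefficients.

For a bounded operator $T\ge0$ we use

$$\|T\|_{1\to\infty}=\|T^{1/2}\|_{2\to\infty}^2=\sup_f\frac{\langle Tf,f\rangle}{\|f\|_1^2}.$$

In particular, this norm is monotone in $T$.

Write $\partial f(\pm R)=\pm f'(\pm R\pm0)$ for the outward derivative taken from outside $[-R,R]$, and put

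$$N_R(f)^2=\sum_\pm\big(|f(\pm R)|^2+R^2|\partial f(\pm R)|^2\big).$$

**Lemma 5.** Suppose $-f''+f\mu=zf+g$ near a compact interval $I$ of length $L$, with $g\in L^1_{\rm loc}$. Let $n=|f|+L|f'|$, with either one-sided derivative. Then

$$\sup_I n\le C\big(\inf_I n+L\|g\|_{L^1(I)}\big), \tag{1}$$

$$\sup_I n\le C\big(L^{-1/2}\|f\|_{L^2(I)}+L\|g\|_{L^1(I)}\big). \tag{2}$$

The constant depends only on an upper bound for $L|\mu|(I)+L^2|z|$.

*Proof.* The oscillation of $f'$ on $I$ is at most $(|\mu|(I)+L|z|)\sup_I|f|+\|g\|_{L^1(I)}$. Its mean has modulus at most $2\sup_I|f|/L$. Hence

$$\sup_I n\le C\big(\sup_I|f|+L\|g\|_{L^1(I)}\big).$$

For $x>y$,

$$f(x)=f(y)+(x-y)f'(y+0)+\int_{(y,x)}(x-s)\big(f\,d\mu-(zf+g)\,ds\big),$$

and a symmetric formula holds for $x<y$. Gronwall's inequality gives (1). For (2), use $\sup_I|f|\le(\varepsilon L)^{-1/2}\|f\|_{L^2(I)}+\varepsilon L\sup_I|f'|$ and take $\varepsilon$ small. ∎

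**Scaling.** Put $\mu_R(E)=R\mu(RE)$. A dilation identifies $H_{\mu_R}$ with $R^2H_\mu$. The constants $M,D,A,S,B$ are unchanged, and $\Psi_{\mu_R}(x,k)=\Psi_\mu(Rx,k/R)$.

**Scattering solutions.** For $\operatorname{Im}k\ge0$, $k\ne0$, the Jost solutions $f_\pm=e^{\pm ikx}m_\pm$ are defined by

$$m_+(x,k)=1+\int_{(x,\infty)}\frac{e^{2ik(y-x)}-1}{2ik}\,m_+(y,k)\,d\mu(y) \tag{3}$$

and its mirror image. They are continuous in $k$, since $\mu$ is finite.

For $k>0$, write a solution at energy $k^2$ as

$$u=a_+\bar f_++b_+f_+=a_-\bar f_-+b_-f_- .$$

Constancy of $\operatorname{Im}(\bar uu')$ gives $|a|=|b|$ for the column vectors $a=(a_+,a_-)$ and $b=(b_+,b_-)$. Thus $u\mapsto a$ is bijective. Define $\Psi=(\Psi_+,\Psi_-)$ by $u=\Psi a$. Explicitly, $\Psi_\pm=Tf_\mp$ with $T=2ik/W(f_-,f_+)$.

The resolvent kernel at $k^2$ is

$$G(x,y)=\frac{i}{2k}\,T\,f_-(\min(x,y))\,f_+(\max(x,y)). \tag{4}$$

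It extends continuously to $k>0$. For large $\pm s$ we have $G(s,x)=\frac i{2k}\Psi_\pm(x)f_\pm(s)$. Green's identity for $G(\cdot,x)$ and $\overline{G(\cdot,y)}$ therefore gives $4k\operatorname{Im}G(x,y)=\Psi(x,k)\Psi(y,k)^*$. By Stone's formula,

$$F(H)(x,y)=\frac1{2\pi}\int_0^\infty F(k^2)\,\Psi(x,k)\Psi(y,k)^*\,dk \tag{5}$$

for bounded Borel $F$ with compact support in $(0,\infty)$. This kernel is continuous.

## 3. Regularity of the scattering solutions

We begin with a lemma on holomorphic functions. Its proof uses the classical two-constants argument.

**Lemma 6.** Let $F$ be holomorphic near the closed upper half-plane. Suppose $|F(\lambda+i\eta)|/\eta$ is nonincreasing in $\eta>0$ for every real $\lambda$. Then, with an absolute constant,

$$\eta\,|F(\lambda+i\eta)|^2\le C\int_{\lambda-\eta}^{\lambda+\eta}|F(s)|^2ds .$$

*Proof.* Fix a compact interval $I$ and put $Q=\int_I|F|^2$. Let $\Phi$ be the maximum of $\eta|F(\lambda+i\eta)|^2$ on the triangle

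$$\Delta=\{\lambda+i\eta:\ \eta\ge0,\ [\lambda-\eta,\lambda+\eta]\subset I\}.$$

It suffices to prove $\Phi\le CQ$. Suppose $\Phi>0$ is attained at $\lambda+i\eta$, and put $\rho=\eta/2$. For $\zeta$ in the closed upper unit half-disc, $\lambda+\rho\zeta\in\Delta$. The function $g(\zeta)=\rho|F(\lambda+\rho\zeta)|^2$ satisfies

$$\Phi\le32\,g(i/2),\qquad g(\zeta)\le\frac{\Phi}{\operatorname{Im}\zeta},\qquad\int_{-1}^1g\le Q .$$

The first inequality is the monotonicity assumption at heights $\eta/4$ and $\eta$.

The harmonic measure of the half-disc at $i/2$ has bounded density, by comparison with the half-plane and the disc. Let $\theta\in(0,1)$ be its mass on the diameter. The function $\log g$ is subharmonic. Apply Jensen's inequality on the diameter, and use the integrability of $\log\operatorname{Im}\zeta$ on the arc. This gives

$$\log\Phi\le\theta\log Q+(1-\theta)\log\Phi+C .$$

Hence $\Phi\le CQ$. ∎

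**Proposition 7.** Suppose $M,S<\infty$. For every $x\in\mathbb R$ and $\kappa>0$ there are row vectors $p_\pm(k)$ such that

$$\Psi(x,\kappa k)=e^{i\kappa k|x|}p_+(k)+e^{-i\kappa k|x|}p_-(k),\qquad \tfrac12\le k\le2,$$

and $\|p_\pm\|_{C^{3/4}([1/2,2])}\le C(M,S)$.

*Proof.* By scaling, take $\kappa=1$. Constants below depend only on $M$ and $S$.

**Step 1: a boundary problem.** For a solution $u$ at energy $z=\lambda+i\eta$, define vectors in $\mathbb C^2$ by

$$(\Gamma u)_\pm=\partial u(\pm1)-iu(\pm1),\qquad(\Gamma^\sharp u)_\pm=\partial u(\pm1)+iu(\pm1).$$

Since $\mu$ is real,

$$\big(\operatorname{Im}\bar uu'\big)'=-\eta|u|^2 . \tag{6}$$

Consequently

$$|\Gamma u|^2-|\Gamma^\sharp u|^2=4\eta\int_{-1}^1|u|^2,\qquad|\Gamma u|^2+|\Gamma^\sharp u|^2=2N_1(u)^2. \tag{7}$$

Let $\phi_\pm(x,z)$ be the solutions with $\phi_\pm(\pm1)=1$ and $\partial\phi_\pm(\pm1)=i$. For fixed $x$ they are entire in $z$, of order at most $1/2$. This follows from the Volterra equation with kernel $\sin(\sqrt z(x-s))/\sqrt z$.

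Put $W(z)=W(\phi_-,\phi_+)$. Evaluating at $\pm1$ gives $\Gamma\phi_-=(-W,0)$ and $\Gamma\phi_+=(0,-W)$. So $\Gamma$ is injective on solutions exactly when $W(z)\ne0$. In that case every solution satisfies

$$u(x)=w(x,z)\,\Gamma u,\qquad w=(w_+,w_-)=-\frac{(\phi_-,\phi_+)}{W}.$$

**Step 2: monotonicity.** Fix $|x|\le1$. For $\eta\ge0$, (6) gives

$$\operatorname{Im}(\bar\phi_+\phi_+')(x)\ge1,\qquad\operatorname{Im}(\bar\phi_-\phi_-')(x)\le-1 .$$

Thus all zeros of $\phi_\pm(x,\cdot)$ lie in the open lower half-plane. By Hadamard's theorem, each of these functions is a constant times $\prod(1-z/z_n)$, taken over its zeros. Hence $|\phi_\pm(x,\lambda+i\eta)|$ is nondecreasing in $\eta\ge0$.

The same inequalities show that

$$h(z)=\frac{W}{\phi_+\phi_-}=\frac{\phi_+'}{\phi_+}-\frac{\phi_-'}{\phi_-}$$

has positive imaginary part for $\eta\ge0$. In particular $W\neq0$ there. The Schwarz–Pick inequality gives $|h'(z)|\le\operatorname{Im}h(z)/\eta\le|h(z)|/\eta$. Since $w_\pm=-1/(h\phi_\pm)$, we obtain

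$$\partial_\eta\log|w_\pm(x,\lambda+i\eta)|\le1/\eta .$$

So Lemma 6 applies to $w_\pm(x,\cdot)$.

**Step 3: the exterior.** Work in the Banach algebra $\mathcal X=C^{3/4}([1/4,4])$ of functions of $k$. For $1\le x\le y$, both $e^{2ik(y-x)}$ and the kernel in (3) have norm at most $Cy^{3/4}$. Also

$$\int_{|y|\ge1}|y|^{3/4}\,d|\mu|\le4M .$$

Iterating (3) bounds $m_+(x,\cdot)$ in $\mathcal X$, uniformly for $x\ge1$. It also bounds

$$m_+'(1+0,k)=-\int_{(1,\infty)}e^{2ik(y-1)}m_+(y,k)\,d\mu(y)$$

in $\mathcal X$. The same holds for $m_-$ on $x\le-1$.

The matrices taking $(a_\pm,b_\pm)$ to the Cauchy data of $u$ at $\pm1$ are therefore bounded in $\mathcal X$. So are their inverses, because their determinants are $\pm2ik$. For real energy, (7) gives $|\Gamma u|=N_1(u)$. Since $|a|=|b|$, the quantities $|\Gamma u|$ and $|a|$ are comparable.

Define matrices $\mathcal A(k),\mathcal B(k)$ by $a=\mathcal A\,\Gamma u$ and $b=\mathcal B\,\Gamma u$. We have shown that

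$$w(x,k^2)=\Psi(x,k)\mathcal A(k),\qquad\|\mathcal A(k)\|+\|\mathcal A(k)^{-1}\|\le C \tag{8}$$

for $1/4\le k\le4$.

By (5) and continuity of the kernel, $\int_{1/4}^4|\Psi(x,k)|^2dk\le8\pi S$ for every $x$. Thus $\int_{1/16}^{16}|w(x,\lambda)|^2d\lambda\le C$. Lemma 6 now yields

$$|w(x,\lambda+i\eta)|^2\le\frac{C_1}\eta\qquad\text{for }|x|\le1,\ \ \tfrac18\le\lambda\le8,\ \ 0<\eta\le\tfrac1{16}. \tag{9}$$

**Step 4: a pole-free strip.** Let $u$ be a solution at an energy $z$ as in (9). Fix $r\in(0,1)$ with $8rC_1\le1/2$.

By (7), $N_1(u)\le|\Gamma u|$. Since $|\mu|(\{|x|\ge r\})\le M/r$, estimate (1) gives $|u(x)|^2\le C_2|\Gamma u|^2$ for $r\le|x|\le1$. Using (9) on $|x|\le r$, we get

$$4\eta\int_{-1}^1|u|^2\le(8rC_1+8\eta C_2)|\Gamma u|^2\le\tfrac34|\Gamma u|^2$$

for $\eta\le\eta_0:=\min(1/16,\,1/(32C_2))$. By (7), $|\Gamma u|\le2|\Gamma^\sharp u|$.

Now let $v$ be a solution at $\bar z$, and apply this to $u=\bar v$. Conjugation interchanges $|\Gamma\,\cdot|$ and $|\Gamma^\sharp\cdot|$. Hence

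$$|\Gamma^\sharp v|\le2|\Gamma v|,\qquad\sup_{|x|\le1}|v(x)|^2\le\frac{C_1}\eta|\Gamma^\sharp v|^2\le\frac{4C_1}\eta|\Gamma v|^2 .$$

In particular $\Gamma$ is injective at $\bar z$.

It follows that $W$ has no zero in the rectangle $1/8\le\operatorname{Re}z\le8$, $|\operatorname{Im}z|\le\eta_0$. On this rectangle $w$ is holomorphic in $z$, and

$$\sup_{|x|\le1}|w(x,z)|\le C|\operatorname{Im}z|^{-1/2},\qquad N_1(w_\pm(\cdot,z))\le2 .$$

Apply Cauchy's formula on circles of radius $\eta_0$ centred at $\lambda\in[1/4,4]$. The singularity $|\operatorname{Im}z|^{-1/2}$ is integrable on these circles. So $w(x,\cdot)$ is bounded in $C^1([1/4,4])$, uniformly for $|x|\le1$. The same holds for the Cauchy data of $w$ at $\pm1$.

**Step 5: conclusion.** Steps 3 and 4 bound $\mathcal A$ and $\mathcal B$ in $C^{3/4}([1/2,2])$. By (8), they bound $\mathcal A^{-1}$ there too.

For $|x|\le1$, take $p_+=e^{-ik|x|}w(x,k^2)\mathcal A(k)^{-1}$ and $p_-=0$. For $\pm x\ge1$, the required decomposition is

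$$\Psi(x,k)a=e^{-ik|x|}\,\overline{m_\pm(x,k)}\,a_\pm+e^{ik|x|}\,m_\pm(x,k)\,(\mathcal B\mathcal A^{-1}a)_\pm .\qquad∎$$

## 4. Proof of Theorem 1

The identity

$$e^{-sH}P=\frac1\pi\int_{\mathbb R}\frac{s}{s^2+t^2}\,e^{-itH}P\,dt$$

gives $A\le\sqrt2D$. The inequality $1_{(0,\lambda]}(H)\le e^{1-H/\lambda}P$ gives $S\le eA$. Formula (5) gives $S\le B^2/(2\pi)$, and Proposition 7 gives $B\le C(M,S)$. It remains to prove $D\le C(M,S)$. By taking adjoints, we may assume $t>0$.

Let $b$ be supported in $[1/2,2]$ with $\|b\|_{C^{3/4}(\mathbb R)}\le1$. We claim that $I(\tau,q)=\int e^{-i\tau k^2+iqk}b(k)\,dk$ satisfies

$$\tau^{1/2}|I(\tau,q)|\le C\Big(\min(\tau^{1/2},\tau^{-1/8})+1_{[1/4,8]}(q/\tau)\Big),\qquad\tau>0. \tag{10}$$

This is immediate for $\tau\le1$. For $\tau\ge1$ we expand $b$ in plane waves, as in [GS] and [EKMT]. Since $b$ is bounded in $H^{7/10}$, Cauchy–Schwarz gives

$$b(k)=\int\hat b(\xi)e^{ik\xi}d\xi,\qquad\int|\hat b(\xi)|(1+|\xi|)^{1/8}d\xi\le C .$$

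Choose $\tilde\chi\in C_c^\infty(1/4,3)$ equal to $1$ on $[1/2,2]$. Then

$$I(\tau,q)=\int\hat b(\xi)J(q+\xi)\,d\xi,\qquad J(s)=\int e^{-i\tau k^2+isk}\tilde\chi(k)\,dk .$$

Van der Corput's lemma gives $|J|\le C\tau^{-1/2}$, so $|I|\le C\tau^{-1/2}$. Integration by parts gives $|J(s)|\le C/\tau$ for $s\notin[3\tau/8,7\tau]$. If $q/\tau\notin[1/4,8]$, splitting the integral at $|\xi|=\tau/8$ therefore gives $|I|\le C\tau^{-5/8}$. This proves (10).

Choose $0\le\chi\in C_c^\infty(1/2,2)$ with $\sum_{j\in\mathbb Z}\chi(2^{-j}k)=1$ for $k>0$. Put

$$U_j(t;x,y)=\frac1{2\pi}\int e^{-itk^2}\chi(2^{-j}k)\,\Psi(x,k)\Psi(y,k)^*\,dk .$$

By Proposition 7, $U_j$ is a sum of four terms $2^jI(4^jt,2^j\ell)$, where $\ell=\pm|x|\pm|y|$. Their amplitudes are bounded in $C^{3/4}$ by $C(M,S)$. For each $\ell$, the indicator in (10) is nonzero for at most six values of $j$. The other term in (10) has bounded sum over $\tau=4^jt$. Hence

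$$\sum_j|U_j(t;x,y)|\le C(M,S)\,t^{-1/2}.$$

By (5), the corresponding operators sum strongly to $e^{-itH}P$. This proves the theorem. ∎

## 5. Proof of Theorem 2

By Lemma 5, $N_R(u)$ and $\sup_{R\le|x|\le2R}|u|$ are comparable for zero-energy solutions, with constants depending only on $M$. So (Z) is equivalent to

$$\sup_{|x|\le R}|u(x)|\le K'N_R(u),\qquad R>0. \tag{11}$$

We show that (11) is equivalent to

$$\|f\|_\infty\le C\big(R^{-1/2}\|f\|_2+R^{3/2}\|Hf\|_2\big),\qquad f\in\operatorname{Dom}H,\ R>0. \tag{12}$$

**(11) implies (12).** We use a Campanato-type approximation by solutions on dyadic scales. We may take $f$ real. Fix $R$, and put

$$g=Hf,\qquad X=R^{-1/2}\|f\|_2+R^{3/2}\|g\|_2,\qquad\gamma=\|g\|_{L^1(-R,R)}.$$

Then $R\gamma\le\sqrt2X$. Estimate (2), on intervals of length $R$ in $\{|x|\ge R\}$, gives

$$N_R(f)+\sup_{|x|\ge R}|f|\le CX .$$

For $0<r\le R$, define

$$d_rf=\big(f(r),\,f(-r),\,r\partial f(r),\,r\partial f(-r)\big)\in\mathbb R^2\times\mathbb R^2,$$

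so that $|d_rf|=N_r(f)$. Let $\mathcal J(p,q)=(q,-p)$. For a real zero-energy solution $u$, Green's identity reads

$$\langle d_rf,\mathcal Jd_ru\rangle=r\int_{-r}^rgu . \tag{13}$$

The vectors $d_ru$ form a two-dimensional subspace $\mathcal L_r\subset\mathbb R^4$. Green's identity for two solutions shows that $\mathcal J\mathcal L_r=\mathcal L_r^\perp$.

Let $u_r$ be the solution for which $d_ru_r$ is the orthogonal projection of $d_rf$ onto $\mathcal L_r$. By (13) and (11),

$$N_r(f-u_r)=\sup_{N_r(u)=1}\Big|r\int_{-r}^rgu\Big|\le K'r\gamma .$$

Apply (1) to $f-u_r$ on $[r/2,r]$ and $[-r,-r/2]$. It gives

$$N_{r/2}(f-u_r)+\sup_{r/2\le|x|\le r}|f-u_r|\le Cr\gamma .$$

Therefore $N_{r/2}(u_r-u_{r/2})\le Cr\gamma$. By (11), $|u_r-u_{r/2}|\le Cr\gamma$ on $[-r/2,r/2]$.

Put $r_j=2^{-j}R$. For $r_{n+1}\le|x|\le r_n$,

$$|f(x)|\le|(f-u_{r_n})(x)|+\sum_{j<n}|(u_{r_{j+1}}-u_{r_j})(x)|+|u_R(x)|\le CR\gamma+K'N_R(f)\le CX .$$

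This proves (12), with a constant depending only on $M$ and $K'$.

**(12) implies (11).** Take $f=\chi(x/R)u$, where $\chi\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$. Then $Hf=-R^{-2}\chi''u-2R^{-1}\chi'u'$. Apply (1) on the two components of $\varepsilon R\le|x|\le2R$. It gives

$$R^{3/2}\|Hf\|_2\le CN_R(u),\qquad R^{-1/2}\|f\|_2\le\sqrt{2\varepsilon}\sup_{|x|\le R}|u|+C_\varepsilon N_R(u).$$

For small $\varepsilon$, the supremum is absorbed into the left side of (12). This gives (11).

**Conclusion.** Estimate (12) is equivalent to

$$\|1_{[-\lambda,\lambda]}(H)\|_{2\to\infty}\le C\lambda^{1/4},\qquad\lambda>0. \tag{14}$$

Indeed, (12) with $R=\lambda^{-1/2}$ gives (14). Conversely, (14) and a dyadic spectral decomposition give

$$\|f\|_\infty\le C\lambda^{1/4}\|f\|_2+C\sum_{j\ge0}(2^j\lambda)^{-3/4}\|Hf\|_2,$$

which is (12).

Thus (Z) implies $S\le C(M,K)$, and Theorem 1 gives the first assertion.

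Under the hypotheses of the converse, there is $\lambda_0>0$ with $1_{[-\lambda_0,0]}(H)=0$. So $S<\infty$ gives (14) for $\lambda\le\lambda_0$.

For larger $\lambda$, use $\|f\|_\infty^2\le\|f\|_2\|f'\|_2$. If $f$ is in the range of $1_{[-\lambda,\lambda]}(H)$, then

$$\|f'\|_2^2\le\lambda\|f\|_2^2+|\mu|(\mathbb R)\,\|f\|_2\|f'\|_2 .$$

Hence $\|f\|_\infty^2\le(\sqrt\lambda+|\mu|(\mathbb R))\|f\|_2^2$. This gives (14) for $\lambda\ge\lambda_0$, and (Z) follows. ∎

## 6. Proof of Corollary 3

We verify (Z) or (11) for real solutions, which suffices. For $R$ in a bounded range, (11) always follows from (1) on $[-R,R]$. So in (c) and (d) only large $R$ matter.

**(a)** We have $(u^2)''=2u'^2+2u^2\mu\ge0$. Convexity gives (Z) with $K=1$. The form of $H$ is positive on nonzero functions, so $P=I$.

**(b)** For $0\le x\le R$, the integral equation started at $R$ gives

$$|u(x)|\le\sqrt2N_R(u)+\int_{(x,R]}s\,|u(s)|\,d|\mu|(s).$$

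The same argument applies on the left. Gronwall's inequality gives (11) with $K'=\sqrt2e^{M_1}$. Also $M\le M_1$.

**(c)** Choose $c<1/4$ and $R_0>0$ such that $R\mu_-(\{\pm x\ge R\})\le c$ for $R\ge R_0$. This is the threshold in Hille's nonoscillation criterion. If $v(R_0)=0$, Fubini's theorem and Hardy's inequality give

$$\int_{[R_0,R]}v^2d\mu_-\le2c\int_{R_0}^R\frac{|vv'|}x\,dx\le4c\int_{R_0}^Rv'^2dx .$$

Normalize $u$ by $u(0)^2+u'(0+0)^2=1$, and put $E_R(u)=\int_{-R}^Ru'^2$. Apply the last inequality and its mirror image to $u-u(\pm R_0)$. Since $4c<1$, there are $\delta>0$ and $C$, independent of $u$ and $R\ge R_0$, such that

$$\frac{N_R(u)^2}R\ge\sum_\pm u(\pm R)\,\partial u(\pm R)=E_R(u)+\int_{[-R,R]}u^2d\mu\ge\delta E_R(u)-C .$$

By hypothesis, $E_R(u)$ increases to infinity for every normalized $u$. These solutions form a compact set, so the divergence is uniform. For large $R$ we conclude that

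$$\sup_{|x|\le R}u^2\le2+2RE_R(u)\le CN_R(u)^2 .$$

**(d)** Suppose the hypothesis holds for $|x|\ge R_0>0$, and let $R\ge R_0$. We use a variant of the Sonine–Pólya energy. On $[R_0,R]$, put $Q=q+R^{-2}$ and $\mathcal E=u^2+u'^2/Q$. Then

$$\mathcal E'=\frac{2uu'}{R^2Q}-\frac{q'u'^2}{Q^2}\ge-\frac{\mathcal E}{R^2\sqrt Q}\ge-\frac{\mathcal E}R .$$

Hence $\mathcal E(x)\le e\,\mathcal E(R)\le eN_R(u)^2$ on $[R_0,R]$. The same argument applies on the left.

Since $Q(R_0)\le q(R_0)+R_0^{-2}$, the Cauchy data at $R_0$ are bounded by $CN_R(u)$. Estimate (1) on $[-R_0,R_0]$ completes the proof of (11). ∎

## 7. Proof of Theorem 4

Suppose $P=I$. Let $0\ne f\in\operatorname{Dom}H$ be supported in $[1/2,3]$, with $\|(H-E)f\|_2\le\varepsilon\|f\|_2$ for some real $E$. At $t=1/(2\varepsilon)$,

$$\tfrac12\|f\|_2^2\le|\langle e^{-itH}f,f\rangle|\le D\sqrt{2\varepsilon}\,\|f\|_1^2\le3D\sqrt{2\varepsilon}\,\|f\|_2^2 .$$

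Since $D$ is scale invariant, (D) fails if rescalings of $\mu$ admit such functions with $\varepsilon\to0$.

In the first two examples, $R_n$ are positive integers with $R_{n+1}\ge8R_n$.

**Example 1.** Choose $R_n$ so large that $2nR/R_n\le2^{-n}\omega(R)$ for $0<R\le2R_n$. This is possible: use $\omega\ge1$ for $R\le\sqrt{R_n}$, and $\omega(R)\ge\omega(\sqrt{R_n})$ otherwise. Then

$$\mu=\sum_{n\ge1}\frac n{R_n}(\delta_{R_n}+\delta_{2R_n})$$

is finite and satisfies the required tail bound.

On $[1/2,3]$ we have $\mu_{R_n}=n(\delta_1+\delta_2)$. Fix $\chi\in C_c^\infty(1/2,3)$ equal to $1$ on $[1,2]$, and set

$$f(x)=1_{[1,2]}(x)\sin\pi(x-1)+\frac\pi n\chi(x).$$

At $1$ and $2$ the derivative jumps by $\pi$, which equals $nf$ there. So $f$ is in the domain, and $\|(H_{\mu_{R_n}}-\pi^2)f\|_2=O(1/n)$. Thus (D) fails.

**Example 2.** Choose $V_0\in C_c^\infty(1,2)$ with $0\le V_0\le1$ and $V_0=(x-3/2)^2$ near $3/2$. Require $\omega(R_n)\ge4n^2$, and put

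$$V(x)=\sum_{n\ge1}n^2R_n^{-2}V_0(x/R_n).$$

This potential has the required properties. Its rescaling by $R_n$ equals $n^2V_0$ on $[1,2]$. Cut off $e^{-n(x-3/2)^2/2}$ smoothly to a fixed neighbourhood of $3/2$ on which $V_0$ is quadratic. The result has $E=n$ and exponentially small $\varepsilon$. Thus (D) fails.

In both examples $\mu\ge0$. So $P=I$ and $\|f\|_\infty^2\le\|f\|_2\|H^{1/2}f\|_2$. The spectral theorem then gives $A<\infty$.

**Example 3.** Let $\beta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Choose strictly increasing positive integers $s_n$ with $\omega(e^{s_n})\ge n$. Define

$$h(s)=\sum_{n\ge1}\frac{\beta(s-s_n)}n,\qquad\phi(x)=e^{-h(\log|x|)},\qquad V=\frac{\phi''}\phi=\frac{(h'+h'^2-h'')(\log|x|)}{x^2}.$$

Here $\phi=1$ near $0$. The potential is smooth and $o(x^{-2})$, and

$$\int\frac{|x||V(x)|}{\omega(|x|)}\,dx\le C\sum n^{-2}<\infty .$$

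On test functions the form equals $\int\phi^2|(f/\phi)'|^2$, so $H\ge0$. For $s\ge1$ we have $h(s)\le1+\log s$, so $\phi\ge c/\log|x|$ for large $|x|$. Hence no nonzero solution $\phi(x)\big(c_1+c_2\int_0^x\phi^{-2}\big)$ is in $L^2$, and $P=I$.

Finally, $\phi(0)=1$ while $\phi\to0$ at both ends, so (Z) fails. By Theorem 2, (D) fails. ∎

## 8. The double well and the nonlinear equation

**Corollary 8.** Let $\mu=\alpha(\delta_a+\delta_{-a})$ with any $a>0$ and real $\alpha\ne0$, including $a\alpha=-1$. Then (D) holds, with a constant depending only on an upper bound for $|a\alpha|$. Put

$$r(k)=\frac{-i\alpha}{2k+i\alpha},\qquad s_n(k)=r(k)^{n+1}\sum_{\sigma=\pm1}e^{ik(|x-\sigma a|+2na+|y-(-1)^n\sigma a|)} .$$

For $t>0$, the kernel of $e^{-itH}P$ is

$$\frac{e^{i(x-y)^2/4t}}{\sqrt{4\pi it}}+\frac1{2\pi}\sum_{n\ge0}\int_{\mathbb R}e^{-itk^2}s_n(k)\,dk .$$

The series converges uniformly in $t,x,y$.

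The term $n=0$ is an oscillatory integral. These are the integrals that [KS] express through parabolic cylinder functions.

*Proof.* The first assertion is Corollary 3(b).

Let $v(x)=(e^{ik|x-a|},e^{ik|x+a|})^{\mathsf T}$, and let $Y$ be the matrix interchanging the two coordinates. Solving the resolvent identity at $\pm a$ gives

$$-2ikG(x,y)-e^{ik|x-y|}=r\,v(x)^{\mathsf T}(I-re^{2ika}Y)^{-1}v(y)=\sum_{n\ge0}s_n ,$$

because $|r|<1$ for $k>0$.

By (3), $|f_\pm(x,k)|\le1+a|\alpha|$ for $\pm x\ge0$. By Theorem 1, $|Tf_\pm|\le B<\infty$ everywhere. Either $\min(x,y)\le0$ or $\max(x,y)\ge0$, so (4) shows that $\sum s_n$ is bounded uniformly in $x,y,k$.

Since $s_{n+2}=r^2e^{4ika}s_n$ and $|s_n|\le2|r|^{n+1}$, it follows that $|\sum_{n\ge N}s_n|\le C|r|^N$. For $N\ge2$,

$$\int_{\mathbb R}|r|^Ndk\le C|\alpha|N^{-1/2}.$$

Now use (5), with $\Psi(x)\Psi(y)^*=2\operatorname{Re}(-2ikG)$ and $s_n(-k)=\overline{s_n(k)}$, and remove the dyadic cutoffs of Section 4. The last bound justifies termwise integration and gives uniform convergence. ∎

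**Corollary 9.** In every case of Corollary 3, $e^{-itH}P$ satisfies the global homogeneous and retarded Strichartz estimates for all pairs with $2/q+1/r=1/2$ and $2\le r\le\infty$.

Suppose also that $P=I$, as in case (a), and let $\nu\in\mathbb R$. For sufficiently small data $\psi_0\in L^2$, the equation

$$i\partial_t\psi=H\psi+\nu|\psi|^4\psi$$

has a global solution in $C(\mathbb R;L^2)\cap L^6(\mathbb R^2)$. Moreover, $e^{itH}\psi(t)$ converges in $L^2$ as $t\to\pm\infty$.

*Proof.* By Keel and Tao [KT], these Strichartz estimates hold for any family $U(t)$ that is uniformly bounded on $L^2$ and satisfies $\|U(t)U(s)^*\|_{1\to\infty}\le C|t-s|^{-1/2}$. Take $U(t)=e^{-itH}P$.

With the pair $(6,6)$ and space-time norms, the Duhamel map $\mathcal T$ satisfies

$$\|\mathcal T\psi\|_6\le C\|\psi_0\|_{L^2}+C\|\psi\|_6^5,\qquad\|\mathcal T\psi-\mathcal T\varphi\|_6\le C(\|\psi\|_6^4+\|\varphi\|_6^4)\|\psi-\varphi\|_6 .$$

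So it is a contraction on a small ball. Since $|\psi|^4\psi\in L^{6/5}(\mathbb R^2)$, the dual Strichartz estimate gives continuity in $L^2$ and the limits at $\pm\infty$. ∎

## References

[BI] V. Banica, L. I. Ignat, *Dispersion for the Schrödinger equation on the line with multiple Dirac delta potentials and on delta trees*, Anal. PDE 7 (2014); arXiv:1211.7281.

[DDL] R. Duboscq, É. Durand-Simonnet, S. Le Coz, *Dispersion for the Schrödinger equation on the line with short-range array of delta potentials*, arXiv:2603.05098.

[DMW] V. Duchêne, J. L. Marzuola, M. I. Weinstein, *Wave operator bounds for 1-dimensional Schrödinger operators with singular potentials and applications*, J. Math. Phys. 52 (2011); arXiv:1005.4943.

[EKMT] I. Egorova, E. Kopylova, V. Marchenko, G. Teschl, *Dispersion estimates for one-dimensional Schrödinger and Klein–Gordon equations revisited*, Russian Math. Surveys 71 (2016); arXiv:1411.0021.

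[ET] J. Eckhardt, G. Teschl, *Sturm–Liouville operators with measure-valued coefficients*, J. Anal. Math. 120 (2013).

[GS] M. Goldberg, W. Schlag, *Dispersive estimates for Schrödinger operators in dimensions one and three*, Comm. Math. Phys. 251 (2004).

[HT] A. Hoshiya, K. Taira, *Dispersive estimates for Schrödinger operators with negative Coulomb-like potentials in one dimension*, arXiv:2603.29731.

[KS] H. Kovařík, A. Sacchetti, *A nonlinear Schrödinger equation with two symmetric point interactions in one dimension*, J. Phys. A 43 (2010).

[KT] M. Keel, T. Tao, *Endpoint Strichartz estimates*, Amer. J. Math. 120 (1998).

[KTT] A. Kostenko, G. Teschl, J. H. Toloza, *Dispersion estimates for one-dimensional Schrödinger equations with singular potentials*, arXiv:1504.03015.

[SSS] W. Schlag, A. Soffer, W. Staubach, *Decay for the wave and Schrödinger evolutions on manifolds with conical ends, Parts I and II*, arXiv:0801.1999 and arXiv:0801.2001.
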